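\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{fact}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\iprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cut}{cut}

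\title{MAX-CUT on Bounded Threshold Rank Graphs\\ without SDPs or Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Hopkins, Rajaraman and Steurer showed that a cut of value $(1-O(\eps))\cdot\OPT$ can be found in time $(1/\eps)^{O(k)}\cdot\wt O(n+m)$, where $k$ counts the eigenvalues of the normalized adjacency matrix below $-\eps$.
Their algorithm computes an eigenspace, enumerates a net in it, and runs a fast semidefinite programming solver at every point of the net.
We give a short proof of their theorem that takes none of these steps.
Our algorithm draws a Gaussian vector, runs a one-line iteration on the solid cube, and repeats.
The analysis consists of three elementary lemmas and quotes only Hoeffding's inequality.
Together with a short rank comparison, the same lemmas prove their theorem on general 2CSPs, with the exponent $k/\eps^4$ in the running time lowered to $k/\eps^2$.
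\end{abstract}

\section{Introduction}

Near-optimal solutions to MAX-CUT and other constraint satisfaction problems of arity two (2CSPs) are NP-hard to find in general.
They become accessible when the constraint graph has low \emph{threshold rank}, meaning that few of its eigenvalues lie beyond a given threshold.
Algorithms for such graphs have been built from subspace enumeration \cite{Kol10,ABS15}, semidefinite programming (SDP) \cite{BRS11,GS11,GS12}, and regularity lemmas \cite{OGT13}.

Anderson, Hopkins, Rajaraman and Steurer \cite{AHRS25} combined the first two methods.
For MAX-CUT at bounded threshold rank, they obtained an approximation scheme whose running time is polynomial in $1/\eps$ and near-linear in the size of the graph.
The polynomial-time version of their algorithm has a short analysis.
The near-linear version, whose proof they sketch, takes more work.
One has to add a constraint to a matrix multiplicative weights solver, test that constraint on compressed iterates, repair an approximately feasible solution, and allow for an approximately computed eigenspace.
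This suggests a question:
\begin{quote}
\centering
\emph{How little machinery does a near-linear time approximation scheme\\ on these graphs require?}
\end{quote}

For a graph with adjacency matrix $A$ and diagonal degree matrix $D$, write $\bar A=D^{-1/2}AD^{-1/2}$.
For a symmetric matrix $M$, write $\rank_{\ge\eps}(M)$ and $\rank_{\le-\eps}(M)$ for the number of eigenvalues in $[\eps,\infty)$ and in $(-\infty,-\eps]$.

\paragraph{Our Contributions.}
We give a complete and elementary proof of the MAX-CUT theorem of \cite{AHRS25}, including its near-linear running time and the case of irregular graphs.
No separate argument is needed to make the algorithm fast, because its basic operation is a sparse matrix-vector product.
The proof applies to a quadratic form on any convex set over which linear functions can be maximized, so it also yields the theorem of \cite{AHRS25} on general 2CSPs.

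\paragraph{Our Techniques, in Brief.}
Here is the whole algorithm for a regular graph.
Let $M=-\bar A$ and $k=\rank_{\ge\eps}(M)$.
Let $P=p(M)$, where the polynomial $p(\lambda)$ is the probability that $O(\eps^{-2}\log(n/\eps))$ independent signs of mean $\lambda$ have average at least $2\eps$.
Draw $g\sim\mathcal N(0,\frac nk I)$, start anywhere in $[-1,1]^n$, and take $O(\eps^{-1}\log(1/\eps))$ steps of
\begin{equation}\label{eq:update}
y\;\gets\;(1-\eps)\,y+\eps\,\sign\bigl(My+P(g-y)\bigr).
\end{equation}
With probability $\eps^{O(k)}$ the result is a near-optimal fractional cut.
Repeat $(1/\eps)^{O(k)}$ times, keep the best $y$, and round its coordinates independently.

\subsection{Results}

\paragraph{Quadratic Forms on the Hypercube.}
We begin with the basic case.

\begin{restatable}[Quadratic optimization]{theorem}{thmquad}\label{thm:quad}
Let $A\in\R^{n\times n}$ be symmetric with nonnegative diagonal and $\|A\|\le1$, and let $k=\rank_{\ge\eps}(A)$.
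A randomized algorithm with running time $(1/\eps)^{O(k)}\cdot\poly(n)$ finds $\wh y\in\{\pm1\}^n$ with
\[
\E\,\wh y^\top A\wh y\ \ge\ \max_{y\in\{\pm1\}^n}y^\top Ay-O(\eps n).
\]
\end{restatable}

\begin{remark}
The corresponding statement in \cite{AHRS25} has no condition on the diagonal.
Its proof first sets the diagonal to zero, which can change $k$, and some condition is necessary unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
Indeed, let $W$ be the adjacency matrix of any simple graph and put $A=-\frac12(I+W/n)$.
Then $-I\preceq A\preceq0$, so $k=0$ for every $\eps$, while $y^\top Ay$ equals $\frac2n\cut(y)$ plus a constant.
Taking $\eps=c/n^2$ for a small constant $c$ would solve MAX-CUT exactly.
The two theorems below are unaffected, since their matrices have zero diagonal.
\end{remark}

\paragraph{MAX-CUT.}
The following is the main theorem of \cite{AHRS25}.

\begin{restatable}[MAX-CUT]{theorem}{thmmaxcut}\label{thm:maxcut}
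Let $G$ have $n$ vertices, $m$ edges and maximum cut size $\OPT$, and let $k=\rank_{\le-\eps}(\bar A)$.
A randomized algorithm with running time $(1/\eps)^{O(k)}\cdot\wt O(n+m)$ finds a cut of expected size at least $(1-O(\eps))\cdot\OPT$.
\end{restatable}

The proof in \cite{AHRS25} is the only earlier one that we know.
Table~\ref{tab:compare} lists what each proof uses.

\begin{table}[ht]
\centering
\caption{Ingredients of the two proofs of Theorem~\ref{thm:maxcut}}\label{tab:compare}
\medskip
\small
\begin{tabular}{|p{3.6cm}|p{6cm}|p{4.8cm}|}
\hline
Task & \cite{AHRS25} & This paper\\
\hline
Isolate large eigenvalues & Block power method & An explicit polynomial\\
Guess the optimum & Net in the computed eigenspace & An isotropic Gaussian vector\\
Relax & SDP with an added constraint & The solid cube, with a penalty\\
Solve the relaxation & Matrix multiplicative weights with sketching \cite{Ste10}, adapted to that constraint & The update \eqref{eq:update}\\
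Restore feasibility & Robustness of the SDP \cite{RS09} & Not needed\\
Round & Independent coordinates & Independent coordinates\\
\hline
\end{tabular}
\end{table}

\paragraph{General 2CSPs.}
A 2CSP on $G$ with alphabet $[q]$ has a predicate $\varphi_{ij}:[q]^2\to\{0,1\}$ on every edge.
The value of an assignment $a\in[q]^n$ is $\Phi(a)=\sum_{ij\in E(G)}\varphi_{ij}(a_i,a_j)$.

\begin{restatable}[2CSPs]{theorem}{thmcsp}\label{thm:csp}
Consider a 2CSP with alphabet $[q]$ on a graph with $n$ vertices and $m$ edges, and let $k=\rank_{\ge\eps^2}(\bar A)$.
A randomized algorithm with running time $(1/\eps)^{O(k/\eps^2)}\cdot\wt O(n+m)\cdot\poly(q)$ finds an assignment $\wh a$ with $\E\Phi(\wh a)\ge\max_a\Phi(a)-O(\eps qm)$.
\end{restatable}

This is proved in \cite{AHRS25} with the exponent $O(k/\eps^4)$.
The saving comes from the rank comparison in Section~\ref{sec:rank}.

\subsection{Techniques}

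\paragraph{A Penalty in Place of the SDP.}
After rescaling, each problem above asks for a maximizer $x^*$ of $x^\top Mx$ over a convex subset of the unit ball, where $\|M\|\le1$ and only $k$ eigenvalues of $M$ exceed $\eps$.
For a matrix $P\succeq0$ and a center $g$, consider
\[
F(x)=x^\top Mx-(x-g)^\top P(x-g).
\]
This is a lower bound on the objective everywhere.
If $M-P\preceq O(\eps)I$, then $F$ is concave up to an error of $O(\eps)$, and the Frank--Wolfe iteration \eqref{eq:update} maximizes it to that accuracy.
If the penalty at $x^*$ is also $O(\eps)$, then the point found is near-optimal for the original objective.

\paragraph{A Gaussian in Place of the Eigenspace and the Net.}
The obvious choice for $P$ is the projector onto the top $k$ eigenvectors.
The penalty then depends on only $k$ coordinates of $g$ in the eigenbasis.
A vector $g\sim\mathcal N(0,I/k)$ is close to $x^*$ in those coordinates with probability $\eps^{O(k)}$, and it can be sampled without knowing the eigenbasis.

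The algorithm now uses $P$ only to multiply vectors, so $P$ need not be a projector or have low rank.
It is enough that $P=p(M)$ for a polynomial $p:[-1,1]\to[0,1]$ that is tiny below $\eps$ and close to $1$ above $3\eps$.
A binomial tail probability is such a polynomial.
Its values between $\eps$ and $3\eps$ do not matter, and so spectral gaps play no role.

\subsection{Related Work}

\paragraph{Algorithms for low threshold rank.}
The SDP hierarchy algorithms of \cite{BRS11,GS11,GS12} and the regularity lemma of \cite{OGT13} give approximation schemes with running time exponential in $1/\eps$; see \cite{AHRS25} for a comparison.
We follow \cite{AHRS25} in guessing the optimum along the large eigenvalues of one sign only, treating the other directions by convex optimization, and rounding independently.
That paper also gives convexity on the solid cube as the intuition for its result, although its proof goes through an SDP.

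\paragraph{Indefinite quadratic programming.}
Searching over a few nonconvex directions and solving a convex program for each guess is classical.
Vavasis \cite{Vav92} used it to minimize quadratics with a fixed number of negative eigenvalues approximately in polynomial time, and Del Pia \cite{Del26} treats the mixed integer case.
These algorithms diagonalize the form and search a grid.
In sampling, Koehler, Lee and Risteski \cite{KLR22} remove the large eigenvalues of an Ising model by the Hubbard--Stratonovich transform.
Our function $F$ has the form of the exponent in that transform.

\paragraph{Polynomial filters and first-order methods.}
Our individual tools are standard; what we add is their combination.
The binomial tail is the amplifying polynomial of complexity theory (see, e.g., \cite{DGJSV10}).
Frostig, Musco, Musco and Sidford \cite{FMMS16} use polynomial approximations of a step function to project onto a top eigenspace without computing it.
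The iteration is due to Frank and Wolfe \cite{FW56}, and Lemma~\ref{lem:ascent} is its usual analysis (see \cite{Jag13}) with one extra error term.
Section~\ref{sec:unknown} uses a Gaussian sketch in the style of \cite{HMT11}.

\paragraph{Threshold rank bounds.}
Building on \cite{BRS11}, Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV25} bounded the negative threshold rank of a graph by its positive threshold rank, and \cite{AHRS25} extended the bound to arbitrary signings.
We use the same test matrix as these papers, but bound its operator norm where they bound its Frobenius norm.
For the negative threshold rank, the resulting sharper inequality is due to Ding, Hu, Liu and Zhou \cite[Corollary~3.7]{DHLZ26}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
Graphs have no loops.
We discard isolated vertices, so $\bar A$ is defined and $\|\bar A\|=1$.
Here $\|\cdot\|$ is the Euclidean or operator norm, and $\iprod{X,Y}=\Tr(X^\top Y)$.
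For $P\succeq0$ we use the seminorm $\|z\|_P=(z^\top Pz)^{1/2}$.

Running times are worst case, with real arithmetic and random samples at unit cost.
As in the algorithm of \cite{AHRS25}, the number $k$ is part of the input; Section~\ref{sec:unknown} shows how to do without it.
In Theorems~\ref{thm:quad}, \ref{thm:maxcut} and~\ref{thm:csp} we may assume $\eps\le1/12$, since otherwise any assignment meets the guarantee.

\paragraph{Label Extension.}
The following matrix is used only in Section~\ref{sec:rank}.

\begin{definition}[Normalized label-extended matrix]\label{def:label}
Given a 2CSP, set $\varphi_{ji}(\beta,\alpha)=\varphi_{ij}(\alpha,\beta)$.
Let $L\in\R^{nq\times nq}$ have entries $L_{(i,\alpha),(j,\beta)}=\varphi_{ij}(\alpha,\beta)$ if $ij$ is an edge, and $0$ otherwise.
With $D_q=D\otimes I_q$, the \emph{normalized label-extended matrix} is $\frac1q D_q^{-1/2}LD_q^{-1/2}$.
\end{definition}

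\paragraph{Rounding and Concentration.}
The first fact follows by expanding the quadratic form.

\begin{fact}[Independent rounding]\label{fact:round}
Let $y\in[-1,1]^n$, and let $\wh y\in\{\pm1\}^n$ have independent coordinates with $\E\wh y=y$.
Then $\E\,\wh y^\top A\wh y=y^\top Ay+\sum_iA_{ii}(1-y_i^2)$ for every $A\in\R^{n\times n}$.
\end{fact}

\begin{fact}[Hoeffding \cite{Hoe63}]\label{fact:hoeffding}
Let $X$ be the average of $t$ independent $\{\pm1\}$-valued random variables of mean $\lambda$, and let $\eps>0$.
Each of the events $X\ge\lambda+\eps$ and $X\le\lambda-\eps$ has probability at most $e^{-t\eps^2/2}$.
\end{fact}

\section{Algorithm and Analysis}\label{sec:alg}

\subsection{Maximizing a quadratic form over a convex set}

All three results come from the following statement.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/2$ and an integer $1\le k\le N$ be given.
Let $M\in\R^{N\times N}$ be symmetric, with $\|M\|\le1$ and at most $k$ eigenvalues greater than $\eps$.
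Let $K$ be a nonempty compact convex subset of the unit ball.
Suppose that time $T\ge N$ suffices to multiply a vector by $M$, and to find a maximizer of a linear function over $K$.
Then Algorithm~\ref{alg:main} runs in time $(100/\eps)^{k/2}\cdot\poly(1/\eps,\log N)\cdot T$ and returns $x\in K$ with
\[
\E\,x^\top Mx\ \ge\ \max_{z\in K}z^\top Mz-25\eps.
\]
\end{theorem}

For $k\ge1$ and $\eps\le1/2$, this running time is $(1/\eps)^{O(k)}\cdot\wt O(T)$.
We first deduce the result for the hypercube.

\thmquad*

\begin{proof}
If $k\ge1$, apply Theorem~\ref{thm:main} with $M=A$ and $K=n^{-1/2}[-1,1]^n$, and let $y=\sqrt n\,x$.
If $k=0$, then $A\preceq\eps I$, and we let $y=0$.
In both cases $\E\,y^\top Ay$ is within $25\eps n$ of the maximum over $[-1,1]^n$.
By Fact~\ref{fact:round}, rounding $y$ does not decrease the expected value.
\end{proof}

To describe the algorithm, set $\delta=(\eps/N)^3$ and $t=\lceil2\eps^{-2}\ln(1/\delta)\rceil$, and define
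\[
p(\lambda)=\sum_{(1/2+\eps)t\,\le\, j\,\le\, t}\binom tj\Bigl(\frac{1+\lambda}2\Bigr)^{j}\Bigl(\frac{1-\lambda}2\Bigr)^{t-j},
\qquad P=p(M).
\]
The matrix $P$ is never formed.
Horner's rule applies it to a vector with $t$ multiplications by $M$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$M$, $K$, $\eps$ and $k$ as in Theorem~\ref{thm:main}}
\For{$\lceil2(100/\eps)^{k/2}\ln(1/\eps)\rceil$ independent trials}{
  Draw $g\sim\mathcal N(0,I_N/k)$ and let $x$ be any point of $K$\;
  \For{$\lceil\eps^{-1}\ln(11/\eps)\rceil$ steps}{
    $s\gets$ a maximizer of $\iprod{Mx+P(g-x),\,s}$ over $s\in K$\;
    $x\gets(1-\eps)x+\eps s$\;
  }
}
\Return{the final point $x$ of a trial with the largest value of $x^\top Mx$}\;
\caption{Frank--Wolfe with a randomly centered penalty}\label{alg:main}
\end{algorithm}

For the analysis, fix a maximizer $x^*$ of $x^\top Mx$ over $K$.
Let $\Pi$ be the projector onto the span of $k$ orthonormal eigenvectors of $M$ with the largest eigenvalues.

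\begin{lemma}[The polynomial]\label{lem:filter}
We have $0\preceq P\preceq\Pi+\delta(I-\Pi)\preceq I$ and $-2I\preceq M-P\preceq3\eps I$.
\end{lemma}

\begin{proof}
For $\lambda\in[-1,1]$, the value $p(\lambda)$ is the probability that $t$ independent signs of mean $\lambda$ have average at least $2\eps$.
So $0\le p(\lambda)\le1$, and by Fact~\ref{fact:hoeffding},
\begin{equation}\label{eq:step}
p(\lambda)\le\delta\quad\text{if }\lambda\le\eps,
\qquad\qquad
p(\lambda)\ge1-\delta\quad\text{if }\lambda\ge3\eps.
\end{equation}
It follows that $-2\le\lambda-p(\lambda)\le\max(3\eps,\delta)=3\eps$.
Apply these bounds to each eigenvalue of $M$.
\end{proof}

Call $g$ \emph{good} if $\|x^*-g\|_P^2\le2\eps$.

\begin{lemma}[The guess]\label{lem:guess}
A vector $g\sim\mathcal N(0,I_N/k)$ is good with probability at least $\frac12(\eps/100)^{k/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filter},
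\[
\|x^*-g\|_P^2\ \le\ \|\Pi(x^*-g)\|^2+\delta\,\|(I-\Pi)(x^*-g)\|^2,
\]
and the two terms on the right are independent.
The second has mean at most $\delta(1+N)\le\eps/2$, so it is at most $\eps$ with probability at least $1/2$.

The first is at most $\eps$ whenever $\Pi g$ lies in a fixed $k$-dimensional cube of side $2\sqrt{\eps/k}$ centered at $\Pi x^*$ in the range of $\Pi$.
This cube lies in the ball of radius $2$, where the density of $\Pi g$ is at least $(k/2\pi)^{k/2}e^{-2k}$.
Its probability is therefore at least
\[
\Bigl(\frac{4\eps}{k}\Bigr)^{k/2}\Bigl(\frac{k}{2\pi}\Bigr)^{k/2}e^{-2k}
=\Bigl(\frac{2\eps}{\pi e^4}\Bigr)^{k/2}\ge\Bigl(\frac{\eps}{100}\Bigr)^{k/2}.\qedhere
\]
\end{proof}

\begin{lemma}[The iteration]\label{lem:ascent}
If $g$ is good, then the trial ends at a point $x\in K$ with $x^\top Mx\ge x^{*\top}Mx^*-23\eps$.
\end{lemma}

\begin{proof}
The iterates stay in $K$ by convexity.
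Let $F(x)=x^\top Mx-\|x-g\|_P^2$.
Then $\nabla F(x)=2(Mx+P(g-x))$, and for every $d$,
\[
F(x+d)=F(x)+\iprod{\nabla F(x),d}+d^\top(M-P)d.
\]
Consider a step from $x$ to $x'=x+\eps(s-x)$.
Since $K$ has diameter at most $2$, Lemma~\ref{lem:filter} gives
\begin{align*}
F(x^*)&\le F(x)+\iprod{\nabla F(x),x^*-x}+12\eps,\\
F(x')&\ge F(x)+\eps\iprod{\nabla F(x),s-x}-8\eps^2.
\end{align*}
By the choice of $s$ we have $\iprod{\nabla F(x),s}\ge\iprod{\nabla F(x),x^*}$.
Writing $\Delta(x)=F(x^*)-F(x)-20\eps$, we obtain $F(x')\ge F(x)+\eps\Delta(x)$, that is,
\[
\Delta(x')\le(1-\eps)\,\Delta(x).
\]
At the start, $\|x-g\|_P\le\|x-x^*\|+\|x^*-g\|_P\le3$, so $\Delta(x)\le2+3^2=11$.
At the end, therefore, $\Delta(x)\le\eps$, and
\[
x^\top Mx\ \ge\ F(x)\ \ge\ F(x^*)-21\eps\ \ge\ x^{*\top}Mx^*-23\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:guess}, some trial draws a good $g$ with probability at least $1-\eps$.
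In that case the output is within $23\eps$ of optimal by Lemma~\ref{lem:ascent}, and in every case it is within $2$.
The expected loss is thus at most $25\eps$.
The coefficients of $p$ are computed once in time $\poly(t)$, and each step takes time $O(tT)$, where $t=O(\eps^{-2}\log(N/\eps))$.
Multiplying by the numbers of steps and trials gives the running time.
\end{proof}

\subsection{Specializing to MAX-CUT}

Unequal degrees only change the side lengths of the cube.

\thmmaxcut*

\begin{proof}
Let $M=-\bar A$ and $K=\{D^{1/2}y/\sqrt{2m}:y\in[-1,1]^n\}$.
This box lies in the unit ball because $\Tr D=2m$.
A linear function is maximized over it by taking signs, so $T=O(n+m)$.
Let $x=D^{1/2}y/\sqrt{2m}\in K$, and let $\wh y$ be the independent rounding of $y$.
Since $A$ has zero diagonal, Fact~\ref{fact:round} gives
\begin{equation}\label{eq:cut}
\E\cut(\wh y)=\frac m2-\frac14\,y^\top Ay=\frac m2\,\bigl(1+x^\top Mx\bigr).
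\end{equation}
When $y$ is a maximum cut, this equals $\OPT$.

If $k\ge1$, take $x$ from Theorem~\ref{thm:main}.
If $k=0$, then $M\preceq\eps I$, and we take $x=0$.
In both cases $\E\,x^\top Mx$ is within $25\eps$ of the maximum over $K$.
By \eqref{eq:cut}, the rounded cut has expected size at least $\OPT-25\eps\cdot m/2$.
This is at least $(1-25\eps)\OPT$, since $\OPT\ge m/2$.
\end{proof}

\subsection{Running the algorithm when $k$ is not given}\label{sec:unknown}

This subsection is a supplement, and the proofs above do not depend on it.
Keep $M$, $P$ and $\delta$ as above, let $\eps\le1/6$, and suppose that $k=\rank_{\ge\eps}(M)$ is unknown.

\begin{lemma}\label{lem:rank-estimate}
In time $\poly(k+1,1/\eps,\log N)\cdot T$ one can compute an integer $1\le r\le\min(k+1,N)$ that satisfies $r\ge\rank_{\ge3\eps}(M)$ with probability at least $1-2\eps$.
\end{lemma}

Running Algorithm~\ref{alg:main} with parameters $(3\eps,r)$ then has expected loss at most $75\eps+4\eps$.
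The worst-case time is $(1/\eps)^{O(k+1)}\cdot\wt O(T)$, which is the earlier bound whenever $k\ge1$.

\begin{proof}
Let $S=P(M-\eps I)P$.
Draw standard Gaussian vectors in $\R^N$ one at a time, and let $H_j$ be the matrix of the first $j$ of them.
Let $r$ be the first $j\le N$ for which $H_j^\top SH_j$ is not positive definite, or $N$ if there is none.
As $S$ has at most $k$ positive eigenvalues, we always have $r\le k+1$, which also bounds the time.

Let $\Pi'$ be the spectral projector of $M$ for $[3\eps,1]$, and assume that its rank $k'$ is positive.
By \eqref{eq:step}, $S\succeq\eps\Pi'-2\delta^2I$.
Put $H=H_{k'}$.
The $k'$ columns of $\Pi'H$ are independent standard Gaussians in a space of dimension $k'$.
So the distance of each from the span of the others is distributed as $|\mathcal N(0,1)|$, and with probability at least $1-\eps$ all these distances are at least $\eps/N$.
Also $\|H\|_F^2\le N^2/\eps$ with probability at least $1-\eps$.
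When both events hold, every unit vector $z$ satisfies $\|\Pi'Hz\|\ge\|z\|_\infty\,\eps/N\ge\eps N^{-3/2}$, and hence
\[
z^\top H^\top SHz\ \ge\ \frac{\eps^3}{N^3}-\frac{2\delta^2N^2}{\eps}\ =\ \frac{\eps^3}{N^3}\Bigl(1-\frac{2\eps^2}{N}\Bigr)\ >\ 0.
\]
Thus $H_j^\top SH_j$ is positive definite for all $j\le k'$, and $r\ge k'$.
\end{proof}

\section{Threshold Rank of Signings and Label Extensions}\label{sec:rank}

For general 2CSPs it remains to bound the threshold rank of the label-extended matrix by that of the constraint graph.

\begin{theorem}\label{thm:rank}
Let $A,B\in\R^{N\times N}$ be symmetric, with $\|A\|\le1$ and $|B_{ij}|\le A_{ij}$ for all $i,j$.
If $0<\lambda\le1$ and $0<\tau<\lambda^2$, then
\[
\rank_{\ge\lambda}(B)\ \le\ \frac{1-\tau}{\lambda^2-\tau}\,\rank_{\ge\tau}(A).
\]
\end{theorem}

The bound in \cite{AHRS25} has the square of this factor.
The case $B=-A$ appears in \cite{DHLZ26}.

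\begin{corollary}\label{cor:label}
The normalized label-extended matrix $M$ of a 2CSP satisfies $\|M\|\le1$ and, for $0<\eps\le1/2$,
\[
\rank_{\ge2\eps}(M)\le\frac{\rank_{\ge\eps^2}(\bar A)}{3\eps^2}.
\]
\end{corollary}

\begin{proof}
The entries of $M$ are nonnegative and at most those of $\bar A\otimes\frac1q\mathbf 1\mathbf 1^\top$, which has the same nonzero eigenvalues as $\bar A$.
This gives $\|M\|\le1$.
Now apply Theorem~\ref{thm:rank} to these two matrices with $\lambda=2\eps$ and $\tau=\eps^2$.
\end{proof}

\thmcsp*

\begin{proof}
Let $M$ be the matrix of Definition~\ref{def:label}.
Let $K$ consist of the vectors $x=D_q^{1/2}y/\sqrt{2m}$, where $y=(y_1,\dots,y_n)$ and each $y_i\in\R^q$ is a probability vector.
Then $K$ is a compact convex subset of the unit ball.
A linear function is maximized over $K$ by choosing the best label at each vertex, so $T=O(q^2(n+m))$.
If we draw each label $\wh a_i$ independently from $y_i$, then
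\[
\E\Phi(\wh a)=\tfrac12\,y^\top Ly=qm\cdot x^\top Mx.
\]
In particular, $qm\cdot\max_{x\in K}x^\top Mx\ge\max_a\Phi(a)$.
By Corollary~\ref{cor:label}, Theorem~\ref{thm:main} applies with accuracy $2\eps$ and rank bound $\min(nq,\lceil k/(3\eps^2)\rceil)$; note that $k\ge1$ because $\bar A$ has the eigenvalue $1$.
This gives the stated running time and an expected loss of at most $50\eps qm$.
\end{proof}

We finish with the rank comparison.
It uses the Schur product theorem \cite[Theorem~7.5.3]{HJ13}: the entrywise product $X\circ Y$ of positive semidefinite matrices is positive semidefinite.
Up to scaling, the matrix $Z$ below and the Cauchy--Schwarz step are those of \cite{BHSV25,AHRS25}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $Q$ be the spectral projector of $B$ for $[\lambda,\infty)$, and assume that its rank $r$ is positive.
Write the $i$th column of $Q$ as $w_iu_i$, with $w_i\ge0$ and $u_i$ a unit vector.
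Let $C_{ij}=\iprod{u_i,u_j}$ and $Z=Q\circ C$.
Since $Q=Q^\top Q$, we have
\[
Q_{ij}=w_iw_jC_{ij},\qquad Z_{ij}=w_iw_jC_{ij}^2,\qquad \Tr Z=\|w\|^2=r.
\]
By Cauchy--Schwarz and $\|A\|\le1$,
\[
\lambda r\ \le\ \iprod{B,Q}\ \le\ \sum_{i,j}A_{ij}w_iw_j|C_{ij}|\ \le\ \sqrt{\iprod{A,Z}\cdot w^\top Aw}\ \le\ \sqrt{\iprod{A,Z}\cdot r}.
\]
By the Schur product theorem, both $Z$ and $I-Z=(I-Q)\circ C$ are positive semidefinite.
Let $R$ be the spectral projector of $A$ for $[\tau,1]$, so that $A\preceq\tau I+(1-\tau)R$.
Then
\[
\lambda^2r\ \le\ \iprod{A,Z}\ \le\ \tau\Tr Z+(1-\tau)\iprod{R,Z}\ \le\ \tau r+(1-\tau)\rank_{\ge\tau}(A),
\]
and rearranging gives the claim.
\end{proof}

\end{document}
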